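\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\subjclass[2020]{35P30, 35P15, 35J92, 52C17}
\keywords{P\'olya's conjecture, $p$-Laplacian, Weyl constant, Hardy's inequality, inradius, coverings.}
\title{P\'olya's conjecture fails for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the variational eigenvalues of the Dirichlet $p$-Laplacian, P\'olya's conjecture asserts that no eigenvalue lies below its Weyl approximation. We show that this is false in every dimension $N\ge 17$, as soon as $p\ge 5000\,N$. The first eigenvalue of a ball is a counterexample, and the violation is exponentially large in $N$. The averaged inequalities of Berezin--Li--Yau type fail too, for large $p$. In high dimension, we also find the inequality which replaces P\'olya's: as $p$ goes to $\infty$, the union of $k$ equal balls is asymptotically optimal for the $k$-th eigenvalue under a volume constraint, uniformly in $k$. The proofs combine Hardy's inequality on arbitrary open sets with a Borsuk--Ulam argument.
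\end{abstract}

\maketitle

\section{Introduction}

\subsection{Variational eigenvalues}
Let $N\ge2$, $1<p<\infty$ and let $\Omega\subset\mathbb{R}^N$ be a nonempty open set of finite volume. The {\it variational eigenvalues} of the Dirichlet $p$-Laplacian are
\begin{equation}\label{minmax}
\lambda_{k,p}(\Omega):=\inf_{\mathrm{i}(\mathcal K)\ge k}\ \max_{u\in\mathcal K}\int_\Omega|\nabla u|^p\,dx,\qquad k\ge 1.
\end{equation}
Here $\mathcal K$ ranges over the compact symmetric subsets of $\{u\in W^{1,p}_0(\Omega):\|u\|_{L^p(\Omega)}=1\}$. The index $\mathrm i$ may be the Krasnosel'ski\u{\i} genus, the cogenus or the cohomological index of \cite{FR}. Our results hold for each of these choices.

Friedlander \cite{Fr} conjectured that these numbers obey a Weyl law
\[
k\sim \mathcal W_{N,p}\,|\Omega|\,\big(\lambda_{k,p}(\Omega)\big)^\frac Np,\qquad\mbox{ as }k\to\infty,
\]
and Mazurowski \cite{Ma} proved it for the cohomological index. In order to treat the three indices together, we define the {\it Weyl constant} as
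\[
\mathcal W_{N,p}:=\limsup_{k\to\infty}\,k\,\big(\lambda_{k,p}(Q)\big)^{-\frac Np},\qquad \mbox{ where } Q=(0,1)^N.
\]
It equals $\omega_N/(2\pi)^N$ for $p=2$. No formula is available for $p\ne2$.

This paper is about the inequality
\begin{equation}\label{polya}
k\le \mathcal W_{N,p}\,|\Omega|\,\big(\lambda_{k,p}(\Omega)\big)^\frac Np,\qquad\mbox{ for every $\Omega$ and every }k\ge1.
\end{equation}
For $p=2$, this is the celebrated conjecture of P\'olya. He proved it for sets which tile the space \cite{Po}. It also holds for balls \cite{FLPS}, and on average for every set \cite{Be,LY}.

The question makes equally good sense for every $p$. In dimension one, \eqref{polya} is an identity on intervals. P\'olya's tiling argument does not rely on linearity, and neither does the Faber--Krahn inequality. By the latter, the case $k=1$ of \eqref{polya} is equivalent to
\begin{equation}\label{rho}
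\varrho(N,p):=\omega_N\,\mathcal W_{N,p}\,\big(\lambda_{1,p}(B_1)\big)^\frac Np\ge 1.
\end{equation}
For $p=2$ this is true with strict inequality, and $\varrho(N,2)$ grows roughly like $(e/2)^N$. To our knowledge, the validity of \eqref{polya} for $p\neq 2$ has remained undecided.

Our starting point is an idea of Brasco, Prinari and Zagati \cite{BPZ}. When $p>N$, Hardy's inequality holds on {\it every} proper open subset of $\mathbb{R}^N$. The principal frequency is thus controlled by the distance function, with no regularity assumption and with no loss in the limit $p\to\infty$. In \cite{BPZ} this is used for the bottom of the spectrum. We apply it to the set $\{u\ne0\}$, where $u$ is a suitably chosen element of a competitor in \eqref{minmax}. This turns lower bounds for all eigenvalues into a covering problem.

\subsection{Main results}
We will prove that (Theorem \ref{teo:weyl})
\[
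N\ge17\quad\mbox{ and }\quad p\ge5000\,N\qquad\Longrightarrow\qquad \varrho(N,p)<1.
\]
In this range, {\it P\'olya's conjecture is false, already for the first eigenvalue of a ball}. The failure is severe in high dimension, since for an absolute constant $C$
\[
2^{-N}\le\liminf_{p\to\infty}\varrho(N,p)\le\limsup_{p\to\infty}\varrho(N,p)\le C\,N^2\,\log N\ 2^{-\frac N2}.
\]
There are connected counterexamples for every $k$. For large $p$, averaging over the eigenvalues does not restore the inequality (Corollary \ref{cor:polya}). Moreover, for every $N\ge6$ and $p$ large, the Dirichlet and the Neumann inequalities of P\'olya cannot both hold (Proposition \ref{prop:neumann}).

We then look for the correct inequality. If $N$ is large enough, for every $p>N$, every $\Omega$ and every $k$ we obtain (Theorem \ref{teo:sharp})
\[
\big(\lambda_{k,p}(\Omega)\big)^\frac1p\ge\left(1-\frac Np\right)\left(\frac{k\,\omega_N}{|\Omega|}\right)^\frac1N.
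\]
As $p$ goes to $\infty$, this is sharp for each $k$, as shown by $k$ disjoint equal balls. The optimal constant is therefore dictated by the Faber--Krahn inequality, rather than by Weyl's law.

We do not decide \eqref{polya} for $2\le N\le16$, or for moderate values of $p$. In particular, nothing is claimed about $p=2$.

\begin{rem}[Comparison with previous results, the Weyl constant]
Estimates of nonlinear spectra by packing and covering numbers go back to Gromov \cite{Gr}. For the limit $p\to\infty$, see also \cite{CDP,JL}. The usual covering argument imposes one constraint on each ball of a covering. This bounds $\varrho$ by a covering density, which is never smaller than $1$, and so it cannot disprove \eqref{polya}. Our gain comes from imposing $N+1$ constraints on balls which are larger by a factor $\sqrt2$.

The Weyl constant also enters the recent Pleijel-type estimates of Bobkov \cite{Bo}. Pleijel's argument, based on Weyl's law and the Faber--Krahn inequality, bounds by $1/\varrho(N,p)$ the asymptotic ratio between the number of nodal domains and $k$. Our result shows that this bound can be exponentially larger than $1$.

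Finally, we recall that P\'olya's conjecture is known to fail for the fractional Laplacian \cite{KLS}. There the operator is linear and the Weyl constant is explicit.
\end{rem}

\begin{rem}[Comparison with previous results, the method]
The factor $\sqrt2$ has the same origin as in Blichfeldt's bound for sphere packings \cite{Bl}. Borsuk--Ulam arguments on pairs of mutually distant sets are familiar from the work of Lov\'asz \cite{Lo}, and barycenter maps on measures with metric constraints appear in \cite{AAF}. In Section \ref{sec:5} we borrow the classical analysis of the greedy covering algorithm \cite{Ch}.
\end{rem}

\subsection{Plan of the paper}
Section \ref{sec:2} collects the known facts that we need. Section \ref{sec:3} contains the basic estimate, which bounds the eigenvalues through coverings of the superlevel sets of the distance function. The counterexamples are in Section \ref{sec:4}, while the asymptotically sharp inequality is proved in Section \ref{sec:5}.

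\section{Preliminaries}\label{sec:2}

\subsection{Notation}
We write $B_r(x)$ for the open ball of center $x$ and radius $r$, with $B_r=B_r(0)$ and $\omega_N=|B_1|$. Given an open set $\Omega\subsetneq\mathbb{R}^N$, we set
\[
d_\Omega(x)=\mathrm{dist}(x,\mathbb{R}^N\setminus\Omega),\qquad r_\Omega=\sup d_\Omega,\qquad \Omega_r=\{x: d_\Omega(x)>r\}.
\]
Notice that $\Omega_r+B_r\subset\Omega$. Consequently, $\Omega_r$ is bounded whenever $|\Omega|<\infty$.

For $p>N$, we identify $u\in W^{1,p}_0(\Omega)$ with its continuous representative, extended by zero. It vanishes at infinity, and $\|u\|_{L^\infty}\le C\,\|u\|_{W^{1,p}}$ by Morrey's inequality.

\subsection{Minimax values}
The genus of $\mathcal K$ is the least $m$ for which there is an odd continuous map $\mathcal K\to\mathbb{R}^m\setminus\{0\}$. The cogenus is the supremum of those $m$ for which there is an odd continuous map $\mathbb S^{m-1}\to\mathcal K$. The only property of $\mathrm i$ that we use is that it lies between the cogenus and the genus. Thus
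\begin{equation}\label{BU}
\mathrm i(\mathcal K)\ge m+1\qquad\Longrightarrow\qquad\mbox{every odd continuous map $F:\mathcal K\to\mathbb{R}^m$ has a zero}.
\end{equation}
The sequence $\{\lambda_{k,p}(\Omega)\}_k$ is non-decreasing, and $\lambda_{1,p}(\Omega)$ is the sharp constant in Poincar\'e's inequality.

\begin{lemma}\label{lm:balls}
If $\Omega$ contains $k$ disjoint balls of radius $r$, then $\lambda_{k,p}(\Omega)\le\lambda_{1,p}(B_1)\,r^{-p}$. Moreover,
\begin{equation}\label{ball}
\big(\lambda_{1,p}(B_1)\big)^\frac1p\le\big(e\,(1+t)\big)^\frac1t,\qquad\mbox{ where } t=\frac pN.
\end{equation}
\end{lemma}
\begin{proof}
Take the span of the first eigenfunctions of the $k$ balls. Its $L^p$ unit sphere has cogenus $k$, and the energy equals $\lambda_{1,p}(B_1)\,r^{-p}$ there. For \eqref{ball}, the trial function $1-|x|$ gives
\[
\lambda_{1,p}(B_1)\le\left(N\int_0^1(1-s)^p\,s^{N-1}\,ds\right)^{-1}=\prod_{j=1}^N\frac{p+j}{j}\le\frac{(p+N)^N}{N!}\le\big(e\,(1+t)\big)^N.\qedhere
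\]
\end{proof}

\subsection{Hardy's inequality and the inradius}
Let $p>N$. For every open set $E\subsetneq\mathbb{R}^N$, it holds
\[
\left(1-\frac Np\right)^p\int_E\frac{|u|^p}{d_E^{\,p}}\,dx\le\int_E|\nabla u|^p\,dx,\qquad\mbox{ for every }u\in W^{1,p}_0(E).
\]
The inequality is due to Lewis \cite{Le} and Wannebo \cite{Wa}, and the constant can be found in \cite{Av}. See also \cite[Theorem 4.4]{BPZ}. As in \cite[Theorem 5.4]{BPZ}, when $r_E<\infty$ it follows that
\begin{equation}\label{inradius}
\|\nabla u\|_{L^p(E)}\ge\left(1-\frac Np\right)\frac1{r_E}\,\|u\|_{L^p(E)},\qquad\mbox{ for every }u\in W^{1,p}_0(E).
\end{equation}

\subsection{Packings and coverings}
Let $P(r)$ be the largest number of disjoint open balls of radius $r$ in $Q$. Let $M(r)$ be the least number of closed balls of radius $r$ covering $Q$. The optimal packing and covering densities are
\[
\Delta_N=\lim_{r\to0}\omega_N\,r^N P(r)\qquad\mbox{ and }\qquad\vartheta_N=\lim_{r\to0}\omega_N\,r^N M(r).
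\]
We have $\Delta_N\ge2^{-N}$. The lattice $A_N^*$ gives (see \cite[Chapter 2]{CS})
\begin{equation}\label{An}
\vartheta_N\le\omega_N\,\sqrt{N+1}\,\left(\frac{N\,(N+2)}{12\,(N+1)}\right)^\frac N2.
\end{equation}
By a theorem of Rogers \cite{Ro}, we also have $\vartheta_N\le C\,N\log N$, with an absolute constant $C$.

\section{Eigenvalues and the distance function}\label{sec:3}

We will work with coverings made of two kinds of sets.

\begin{defn}
Let $r>0$. An {\it $r$-covering} of a bounded set $A\subset\mathbb{R}^N$ is a finite family of compact sets whose union contains $A$, each of which is
\begin{itemize}
\item either a set of diameter at most $2\,r$, with {\it cost} $1$;
\item or a closed ball of radius $\sqrt2\,r$, with {\it cost} $N+1$.
\end{itemize}
We denote by $\mathfrak n_r(A)$ the least total cost of an $r$-covering of $A$, with $\mathfrak n_r(\emptyset)=0$.
\end{defn}

The cost of a set is the number of conditions imposed on it in the next result.

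\begin{lemma}\label{lm:moments}
Let $f\in C(\mathbb{R}^N)$ be such that
\begin{equation}\label{sep}
f(x)>0>f(y)\qquad\Longrightarrow\qquad|x-y|>2\,r.
\end{equation}
Then $f=0$ almost everywhere on the compact set $D$, in each of the following cases:
\begin{enumerate}
\item[(i)] $D$ has diameter at most $2\,r$ and $\int_Df\,dx=0$;
\item[(ii)] $D$ is a closed ball of radius $\sqrt2\,r$, and $\int_Df\,dx=\int_Dx_j\,f\,dx=0$ for $j=1,\dots,N$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), by \eqref{sep} the function $f$ does not change sign on $D$, which is enough.

In case (ii), the assumptions are invariant under translations, so we may take $D$ centered at the origin. Suppose that $f\not\equiv0$ on $D$. Then $f^+$ and $f^-$ have the same positive integral over $D$, and we normalize it to be $1$. They also have the same barycenter
\[
z=\int_Dx\,f^+\,dx=\int_Dx\,f^-\,dx.
\]
By \eqref{sep}, we get
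\[
4\,r^2<\iint_{D\times D}|x-y|^2\,f^+(x)\,f^-(y)\,dx\,dy=\int_D|x|^2\,(f^++f^-)\,dx-2\,|z|^2\le4\,r^2,
\]
a contradiction.
\end{proof}

One would like to apply this to the signed distance from the zero set of $u$, shrunk by $r$. That function does not depend continuously on $u$, so we use the following substitute:
\[
\mathcal E_ru(x):=\min_{\overline{B_r(x)}}u^+-\min_{\overline{B_r(x)}}u^-,\qquad\mbox{ for }u\in C(\mathbb{R}^N).
\]

\begin{lemma}\label{lm:erosion}
The function $\mathcal E_ru$ is continuous and satisfies \eqref{sep}. The map $u\mapsto\mathcal E_ru$ is odd and continuous for the sup norm. Finally, $\mathcal E_ru(x)=0$ if and only if $u$ has a zero in $\overline{B_r(x)}$.
\end{lemma}
\begin{proof}
Oddness and both continuity properties are clear from the definition. We have $\mathcal E_ru(x)>0$ exactly when $u>0$ on $\overline{B_r(x)}$, and $\mathcal E_ru(y)<0$ exactly when $u<0$ on $\overline{B_r(y)}$. Two such balls are disjoint, which gives \eqref{sep}. The last assertion follows because balls are connected.
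\end{proof}

\begin{thm}\label{teo:basic}
Let $p>N$, $r>0$ and let $\Omega\subset\mathbb{R}^N$ be an open set of finite volume. Then
\[
\big(\lambda_{k,p}(\Omega)\big)^\frac1p\ge\left(1-\frac Np\right)\frac1r,\qquad\mbox{ for every }k>\mathfrak n_r(\Omega_r).
\]
\end{thm}
\begin{proof}
Fix an $r$-covering of $\Omega_r$ with total cost $m=\mathfrak n_r(\Omega_r)$. For $u\in W^{1,p}_0(\Omega)$, let $F(u)\in\mathbb{R}^m$ be the list of the integrals which appear in Lemma \ref{lm:moments}, computed for $f=\mathcal E_ru$ on all the sets of the covering. By Morrey's inequality and Lemma \ref{lm:erosion}, the map $F$ is odd and continuous.

Let $\mathcal K$ be admissible in \eqref{minmax}, with $k>m$. By \eqref{BU}, there is $u\in\mathcal K$ with $F(u)=0$. Lemma \ref{lm:moments} and continuity give $\mathcal E_ru=0$ on the open set $\Omega_r$. If $x\notin\Omega_r$, then $\overline{B_r(x)}$ meets $\mathbb{R}^N\setminus\Omega$, where $u$ vanishes. Hence $\mathcal E_ru\equiv0$, and every closed ball of radius $r$ contains a zero of $u$. In other words, the open set
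\[
E=\{x\in\Omega: u(x)\ne0\}
\]
has inradius $r_E\le r$.

The functions $\mathrm{sign}(u)\,(|u|-\varepsilon)^+$ have compact support in $E$ and converge to $u$ in $W^{1,p}$, as $\varepsilon$ goes to $0$. Thus $u\in W^{1,p}_0(E)$. Since $\|u\|_{L^p(E)}=1$, from \eqref{inradius} we obtain
\[
\|\nabla u\|_{L^p(\Omega)}\ge\left(1-\frac Np\right)\frac1r.
\]
As $\mathcal K$ was arbitrary, the claim follows.
\end{proof}

\section{The Weyl constant and the counterexamples}\label{sec:4}

\subsection{The Dirichlet case}
For $t>1$, we set
\[
g(t)=\frac t{t-1}\,\big(e\,(1+t)\big)^\frac1t.
\]
This function is decreasing and converges to $1$ at infinity.

\begin{thm}\label{teo:weyl}
For every $p>N\ge2$, the quantity defined in \eqref{rho} satisfies
\begin{equation}\label{twosided}
\Delta_N\le\varrho(N,p)\le(N+1)\,\vartheta_N\,2^{-\frac N2}\,\Big(g\Big(\frac pN\Big)\Big)^N.
\end{equation}
In particular:
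\begin{enumerate}
\item[(i)] if $N\ge17$ and $p\ge5000\,N$, then $\varrho(N,p)\le e^{-N/5000}<1$, so that \eqref{polya} fails for $\Omega=B_1$ and $k=1$;
\item[(ii)] if $p\ge15\,N$, then $\varrho(N,p)\le C\,N^2\,\log N\,(0.98)^N$, with an absolute constant $C$.
\end{enumerate}
\end{thm}
\begin{proof}
{\it Part 1: the two-sided estimate.} For $k=P(r)$, Lemma \ref{lm:balls} gives
\[
k\,\big(\lambda_{k,p}(Q)\big)^{-\frac Np}\ge P(r)\,r^N\,\big(\lambda_{1,p}(B_1)\big)^{-\frac Np}.
\]
By letting $r$ go to $0$, we get the lower bound.

Theorem \ref{teo:basic} shows that $\lambda_{k,p}(Q)$ diverges with $k$. For $k\ge2$, we define
\[
r_k=\left(1-\frac1k\right)\left(1-\frac Np\right)\big(\lambda_{k,p}(Q)\big)^{-\frac1p},
\]
which converges to $0$. The conclusion of Theorem \ref{teo:basic} is false for $r=r_k$, hence
\[
k\le\mathfrak n_{r_k}(Q_{r_k})\le(N+1)\,M(\sqrt2\,r_k).
\]
We multiply by $\omega_N\,r_k^N$ and let $k$ go to $\infty$. This yields
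\[
\omega_N\,\mathcal W_{N,p}\left(1-\frac Np\right)^N\le(N+1)\,\vartheta_N\,2^{-\frac N2}.
\]
Together with \eqref{ball}, this is the upper bound in \eqref{twosided}.

\smallskip\noindent
{\it Part 2: the explicit ranges.} Stirling's formula gives $\omega_N\le(\pi N)^{-1/2}\,(2\pi e/N)^{N/2}$. We insert this in \eqref{An} and use that $\big((N+2)/(N+1)\big)^{N/2}\le\sqrt e$. We find
\[
(N+1)\,\vartheta_N\,2^{-\frac N2}\le\beta_N:=\sqrt{\frac{e\,(N+1)^3}{\pi\,N}}\,\left(\frac{\pi\,e}{12}\right)^\frac N2.
\]
One computes $\beta_{17}=0.956\ldots<0.96$. For $N\ge17$, we have
\[
\frac{\beta_{N+1}}{\beta_N}\le\left(\frac{19}{18}\right)^\frac32\sqrt{\frac{\pi\,e}{12}}<0.92.
\]
Therefore
\[
\beta_N\le(0.96)^\frac N{17}\le e^{-0.0024\,N},\qquad\mbox{ for every }N\ge17.
\]
On the other hand,
\[
\log g(5000)\le\frac1{4999}+\frac{1+\log5001}{5000}<0.0022.
\]
These two estimates prove (i). Point (ii) follows from Rogers' bound, since $g(15)<1.38<0.98\,\sqrt2$.
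\end{proof}

If \eqref{polya} held on $\Omega$, by integration we would get, for every $\sigma>0$ and $\Lambda>0$,
\begin{equation}\label{BLY}
\sum_{k\ge1}\big(\Lambda-\lambda_{k,p}(\Omega)\big)_+^\sigma\le\mathcal W_{N,p}\,|\Omega|\,\frac Np\int_0^\Lambda(\Lambda-s)^\sigma\,s^{\frac Np-1}\,ds.
\end{equation}
For $p=2$ and $\sigma\ge1$, this weaker inequality is a theorem \cite{Be,LY}.

\begin{cor}\label{cor:polya}
Let $N\ge17$. Then:
\begin{enumerate}
\item[(i)] for every $p\ge5000\,N$ and every $k\ge1$, there is a bounded connected open set on which the $k$-th inequality in \eqref{polya} fails;
\item[(ii)] for every $\sigma>0$, inequality \eqref{BLY} fails on $B_1$ for some $\Lambda$, provided $p$ is large enough.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Join $k$ disjoint unit balls by thin tubes, so as to get a connected open set with $|\Omega|<k\,\omega_N/\varrho(N,p)$. By Lemma \ref{lm:balls}, the right-hand side of \eqref{polya} is smaller than $k$.

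(ii) Take $\Lambda=p\,\lambda_{1,p}(B_1)$. The left-hand side of \eqref{BLY} is at least $(1-1/p)^\sigma\Lambda^\sigma$. The right-hand side is at most $\varrho(N,p)\,p^{N/p}\,\Lambda^\sigma$. We conclude by Theorem \ref{teo:weyl} (i), upon letting $p$ go to $\infty$.
\end{proof}

\subsection{The Neumann case}
Let $\mu_{k,p}(\Omega)$ be defined as in \eqref{minmax}, with $W^{1,p}(\Omega)$ in place of $W^{1,p}_0(\Omega)$. Thus $\mu_{1,p}(\Omega)=0$. The Neumann half of P\'olya's conjecture reads
\begin{equation}\label{polyaN}
\mathcal W_{N,p}\,|\Omega|\,\big(\mu_{k+1,p}(\Omega)\big)^\frac Np\le k,\qquad\mbox{ for every }k\ge1.
\end{equation}

\begin{prop}\label{prop:neumann}
Let $N\ge6$. For every $p$ large enough, at least one of \eqref{polya} and \eqref{polyaN} fails on $B_1$.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{mu}
\liminf_{p\to\infty}\big(\mu_{N+2,p}(B_1)\big)^\frac1p\ge\sqrt2.
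\end{equation}
Otherwise, there are $\ell<\sqrt2$ and $p_j\to\infty$ with $\mu_{N+2,p_j}(B_1)<\ell^{\,p_j}$. Let $r=1/\sqrt2$ and let $\Pi$ be the nearest point projection onto $\overline{B_1}$. We apply \eqref{BU} to the $N+1$ integrals of Lemma \ref{lm:moments} (ii), with $D=\overline{B_1}$ and $f=\mathcal E_r(u\circ\Pi)$. This produces functions $u_j$ such that
\[
\|u_j\|_{L^{p_j}(B_1)}=1,\qquad\|\nabla u_j\|_{L^{p_j}(B_1)}\le\ell,\qquad\mathcal E_r(u_j\circ\Pi)=0\ \mbox{ on }\overline{B_1}.
\]
Since $\Pi$ is $1$-Lipschitz, each point of $\overline{B_1}$ is within distance $r$ of a zero of $u_j$ in $\overline{B_1}$.

By H\"older's inequality and the compactness of Morrey's embedding, a subsequence converges uniformly on $\overline{B_1}$ to an $\ell$-Lipschitz function $u$, with $\|u\|_{L^\infty}\ge1$. Each point is still within distance $r$ of a zero of $u$. Hence $\|u\|_{L^\infty}\le\ell\,r<1$, a contradiction. This proves \eqref{mu}.

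Now suppose that \eqref{polya} with $k=1$ and \eqref{polyaN} with $k=N+1$ both hold on $B_1$. Then
\[
\left(\frac{\mu_{N+2,p}(B_1)}{\lambda_{1,p}(B_1)}\right)^\frac Np\le N+1.
\]
If this happened for arbitrarily large $p$, from \eqref{ball} and \eqref{mu} we would get $2^{N/2}\le N+1$. This is false for $N\ge6$.
\end{proof}

\section{The asymptotically sharp inequality}\label{sec:5}

\subsection{A covering estimate}
We need some information on the overlap of two balls. For $0\le\tau\le1$, we set
\[
G(\tau)=\frac{2\,\omega_{N-1}}{\omega_N}\int_\tau^1(1-s^2)^\frac{N-1}2\,ds,
\]
and we put $G(\tau)=0$ for $\tau>1$. Then
\[
|B_R(x)\cap B_R(y)|=|B_R|\ G\left(\frac{|x-y|}{2\,R}\right).
\]

\begin{lemma}\label{lm:G}
For $0\le\tau\le1$, we have $G(\tau)\le1-\tau$ and $G(\tau)\le(1-\tau^2)^{N/2}$. Moreover, the function $\tau\mapsto G(\tau)\,e^{N\tau^2/2}$ is non-increasing on $[0,\infty)$.
\end{lemma}
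\begin{proof}
The first bound holds because $G$ is convex, with $G(0)=1$ and $G(1)=0$. The second one holds because the intersection of two unit balls with centers at distance $2\,\tau$ lies in a ball of radius $\sqrt{1-\tau^2}$. Finally, for $0<\tau<1$
\[
\tau\,G(\tau)\le\frac{2\,\omega_{N-1}}{\omega_N}\int_\tau^1s\,(1-s^2)^\frac{N-1}2\,ds=-\frac{1-\tau^2}{N+1}\,G'(\tau)\le-\frac{G'(\tau)}N.\qedhere
\]
\end{proof}

In the next statement, we have made no effort to lower the threshold on the dimension.

\begin{prop}\label{prop:cover}
Let $N\ge10^8$. For every bounded set $A\subset\mathbb{R}^N$ and every $r>0$, it holds
\[
\mathfrak n_r(A)\le\frac{|A+B_r|}{|B_r|}.
\]
\end{prop}
\begin{proof}
By scaling and by passing to the closure, we can assume that $r=1$ and that $A$ is compact and nonempty. We fix
\[
\delta=\frac1{100},\qquad a=\frac75,\qquad b=\frac43,\qquad\mbox{ so that }\quad b+\delta\le a\quad\mbox{ and }\quad a+\delta\le\sqrt2.
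\]
Let $X\subset A$ be a maximal set with mutual distances at least $\delta$. It is finite. For $x\in X$, let $A_x$ be the compact set of those points of $A$ for which $x$ is a nearest point of $X$. These sets cover $A$.

Let $x^*\in A_x$ be a point farthest from $x$, and set $\eta_x=|x^*-x|$. By maximality of $X$, we have $\eta_x<\delta$. Moreover,
\begin{equation}\label{star}
|x^*-y|\ge\frac\delta2,\qquad\mbox{ for every }y\in X\setminus\{x\},
\end{equation}
because $|x^*-y|\ge|x^*-x|$ and $|x-y|\ge\delta$.

\smallskip\noindent
{\it Part 1: removing the crowded points.} Let $K=2\,(N+1)$. As long as some closed ball of radius $a$ contains at least $K$ remaining points of $X$, we choose one which contains the largest number $n$ of them. We remove these $n$ points and give each of them the weight $\nu_x=K/n\le1$.

Let $J$ be the number of steps, $X'$ the set of removed points and $X''=X\setminus X'$. We put $\nu_x=1$ for $x\in X''$, and we regard $\nu$ as a measure on $X$. Then $\nu(X')=K\,J$. The sets $A_x$ with $x\in X'$ are covered by $J$ closed balls of radius $\sqrt2$.

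We claim that
\begin{equation}\label{sparse}
\nu(W)\le32\,N^2,\qquad\mbox{ for every closed ball $W$ of radius }a.
\end{equation}
Indeed, $W$ contains fewer than $K$ points of $X''$. List the points of $X'\cap W$ as $x_1,x_2,\dots$, in reverse order of removal. At the step which removed $x_j$, the ball $W$ still contained at least $j$ points, so that $\nu_{x_j}\le K/j$. By comparing volumes, $W$ contains at most $(1+2\,a/\delta)^N=281^N$ points of $X$. Thus
\[
\nu(W)\le K\,(2+N\log281)\le32\,N^2.
\]

\smallskip\noindent
{\it Part 2: the covering.} We call two distinct points $x,y\in X''$ {\it close} if $|x-y|+\eta_x+\eta_y\le2$. In this case, $A_x\cup A_y$ has diameter at most $2$.

Choose a maximal family of disjoint close pairs, and let $L$ be their number. Let $X_0\subset X''$ be the set of points which belong to none of these pairs. No two points of $X_0$ are close. If we set $Y=X\setminus X_0$, then $\nu(Y)=K\,J+2\,L$.

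We cover $A$ by the $J$ balls of Part 1, one set $A_x\cup A_y$ for each pair and one set $A_x$ for each $x\in X_0$. This gives
\begin{equation}\label{cost}
\mathfrak n_1(A)\le(N+1)\,J+L+\#X_0=\frac{\nu(Y)}2+\#X_0.
\end{equation}

\smallskip\noindent
{\it Part 3: the volume generated by $X_0$.} We set $U_x=B_1(x)\cup B_1(x^*)$ and $U=\bigcup_{x\in X_0}U_x$. We are going to show that
\begin{equation}\label{U}
|U|\ge\omega_N\,\#X_0.
\end{equation}
By Lemma \ref{lm:G}, we have
\[
|U_x|=\omega_N\,\Big(2-G\Big(\frac{\eta_x}2\Big)\Big)\ge\omega_N\,\Big(1+\frac{\eta_x}2\Big).
\]
Let $x,y\in X_0$ be distinct, with $\eta_y\le\eta_x$. Since they are not close, each of $x,x^*$ has distance larger than $2-4\,\eta_x$ from each of $y,y^*$. Hence
\[
|U_x\cap U_y|\le4\,\omega_N\,G(1-2\,\eta_x)\le4\,\omega_N\,(4\,\eta_x)^\frac N2.
\]
This intersection is empty, unless $|x-y|<2+2\,\delta$. The points of $X_0$ have mutual distances larger than $2-2\,\delta$. For a given $x$, there are thus at most $\big((3+\delta)/(1-\delta)\big)^N\le4^N$ such points $y$.

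We charge each intersection to the point with the larger $\eta$, and obtain
\[
|U|\ge\omega_N\sum_{x\in X_0}\left(1+\frac{\eta_x}2-4\,(64\,\eta_x)^\frac N2\right).
\]
Since $4\,(64\,\eta_x)^{N/2}\le256\,(0.64)^{N/2-1}\,\eta_x\le\eta_x/2$, we get \eqref{U}.

\smallskip\noindent
{\it Part 4: the volume generated by $Y$.} By the monotonicity in Lemma \ref{lm:G}, for every $s\ge\delta/2$
\begin{equation}\label{decay}
G\left(\frac s2\right)\le e^{-c\,N}\,G\left(\frac s{2\,b}\right),\qquad\mbox{ where }c=\frac{\delta^2}{32}\left(1-\frac1{b^2}\right)>10^{-6}.
\end{equation}
Fix $y\in Y$ and consider the measure
\[
\nu^y=\sum_{x\in X\setminus\{y\}}\nu_x\,\mathbf{d}_x+\sum_{x\in X_0}\mathbf{d}_{x^*},
\]
where $\mathbf{d}_x$ is the Dirac mass at $x$. By \eqref{star}, its support has distance at least $\delta/2$ from $y$. By \eqref{sparse} and $b+\delta\le a$, it gives mass at most $64\,N^2$ to each ball of radius $b$. From \eqref{decay} and Fubini's theorem, we infer
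\begin{equation}\label{overlap}
\begin{split}
\frac1{\omega_N}\int_{B_1(y)}\nu^y(B_1(w))\,dw&=\int G\left(\frac{|y-z|}2\right)d\nu^y(z)\le e^{-c\,N}\int G\left(\frac{|y-z|}{2\,b}\right)d\nu^y(z)\\
&=\frac{e^{-c\,N}}{|B_b|}\int_{B_b(y)}\nu^y(B_b(w))\,dw\le64\,N^2\,e^{-c\,N}\le\frac12.
\end{split}
\end{equation}
In the last inequality we used that $N\ge10^8$.

We now observe that, for every $w\in\mathbb{R}^N$,
\begin{equation}\label{pointwise}
1_{A+B_1}(w)\ge1_U(w)+\sum_{y\in Y}\nu_y\,1_{B_1(y)}(w)\,\Big(1-\nu^y(B_1(w))\Big).
\end{equation}
If $w\notin A+B_1$, both sides vanish. If $w\in U$, then $\nu^y(B_1(w))\ge1$ for every $y\in Y$, and the sum is non-positive. In the remaining case, put $n_y=\nu_y\,1_{B_1(y)}(w)\in[0,1]$. The right-hand side then equals
\[
\sum_{y\in Y}n_y-\sum_{x,y\in Y,\ x\ne y}n_x\,n_y\le1-\prod_{y\in Y}(1-n_y)\le1,
\]
by Bonferroni's inequality.

We integrate \eqref{pointwise} and use \eqref{U}, \eqref{overlap} and \eqref{cost}. This leads to
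\[
|A+B_1|\ge\omega_N\left(\#X_0+\frac{\nu(Y)}2\right)\ge\omega_N\,\mathfrak n_1(A).\qedhere
\]
\end{proof}

\subsection{Asymptotic optimality of equal balls}

\begin{thm}\label{teo:sharp}
Let $N\ge10^8$ and $p>N$. For every open set $\Omega\subset\mathbb{R}^N$ of finite volume and every $k\ge1$, we have
\begin{equation}\label{sharp}
\big(\lambda_{k,p}(\Omega)\big)^\frac1p\ge\left(1-\frac Np\right)\left(\frac{k\,\omega_N}{|\Omega|}\right)^\frac1N.
\end{equation}
Moreover, let $\Omega^{(k)}$ be a union of $k$ disjoint equal balls, with $|\Omega^{(k)}|=|\Omega|$. Then
\[
\big(\lambda_{k,p}(\Omega^{(k)})\big)^\frac1p\le g\Big(\frac pN\Big)\,\big(\lambda_{k,p}(\Omega)\big)^\frac1p.
\]
In particular,
\[
\lim_{p\to\infty}\ \inf_{|\Omega|=1}\left(\frac{\big(\lambda_{k,p}(\Omega)\big)^\frac1p}{(k\,\omega_N)^\frac1N}\right)=1,\qquad\mbox{ uniformly in }k.
\]
\end{thm}
\begin{proof}
Set $r_0=\big(|\Omega|/(k\,\omega_N)\big)^{1/N}$ and take $r>r_0$. Since $\Omega_r+B_r\subset\Omega$, Proposition \ref{prop:cover} gives
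\[
\mathfrak n_r(\Omega_r)\le\frac{|\Omega|}{\omega_N\,r^N}<k.
\]
We apply Theorem \ref{teo:basic} and let $r$ decrease to $r_0$. This proves \eqref{sharp}.

The balls forming $\Omega^{(k)}$ have radius $r_0$. By Lemma \ref{lm:balls}, with $t=p/N$, we have
\[
\big(\lambda_{k,p}(\Omega^{(k)})\big)^\frac1p\le\frac{\big(e\,(1+t)\big)^\frac1t}{r_0}.
\]
The remaining assertions follow by comparing this with \eqref{sharp}.
\end{proof}

\begin{rem}
In these dimensions, the smallest constant which can replace $\mathcal W_{N,p}$ in \eqref{polya} converges to $1/\omega_N$, as $p$ goes to $\infty$. By \eqref{twosided}, the Weyl constant is smaller by a factor of at least $2^{N/2}/\big((N+1)\,\vartheta_N\big)$ in this limit.
\end{rem}

\end{document}
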